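\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Csp}{CSP}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\conv}{conv}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cq}{\conv_{\Q}}
\newcommand{\lin}{\Gamma_{\mathrm{lin}}}
\newcommand{\ER}{\exists\R}
\newcommand{\AR}{\forall\R}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\NPR}{\mathrm{NP}_{\R}}
\newcommand{\coNPR}{\mathrm{coNP}_{\R}}

\title{Convex Closures and a Dichotomy for Semi-Algebraic Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma$ be a structure over the real numbers with finitely many relations, all first-order definable in $(\R;*,+)$, one of which is $x+y=z$. We prove that the constraint satisfaction problem (CSP) for $\Gamma$ is NP-hard or belongs to $\ER\cap\AR$. If real parameters are allowed, the same holds with the class $\NPR\cap\coNPR$ of Blum, Shub and Smale. If the relations are piecewise linear with algebraic coefficients, the CSP is NP-complete or in P. When $\Gamma$ also contains $\le$ and $\{1\}$, the upper bound holds if every primitive positive definable relation has a convex closure, and the CSP is NP-hard otherwise. In particular, no essentially convex language without parameters has an NP-hard CSP unless $\NP\subseteq\AR$. Subject to that assumption, this answers the main open question of Bodirsky, Jonsson and von Oertzen. The earlier dichotomies of these authors and of Jonsson and Thapper concern semi-linear relations only.
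\end{abstract}

\maketitle

\section{Introduction}

Linear programming tolerates some additional types of constraints and not others. It remains solvable in polynomial time when disequalities $x\neq y$ are allowed, and it becomes NP-hard with the constraint $x\in\{0,1\}$. To locate the border, one fixes a finite set $\Gamma$ of relations over $\R$ and considers the following problem.

\medskip
\noindent{\bf Constraint Satisfaction for $\Gamma$ ($\Csp(\Gamma)$)}\\
INPUT: Variables $x_1,\dots,x_n$ and finitely many constraints $S(x_{i_1},\dots,x_{i_k})$, where each $S$ is a relation of $\Gamma$.\\
QUESTION: Does some point of $\R^n$ satisfy every constraint?
\medskip

Write $R_+=\{(x,y,z)\mid x+y=z\}$. Feasibility of linear programs is polynomial-time equivalent to the CSP for
\[
\lin=(\R;R_+,\le,\{1\}).
\]
Bodirsky, Jonsson and von Oertzen~\cite{BJO} proposed to classify the expansions of $\lin$ by semi-algebraic relations. They call a relation \emph{essentially convex} if it misses only finitely many points of each segment whose endpoints it contains. They proved that a failure of essential convexity gives NP-hardness provided that the endpoints can be chosen rational, and showed by an example that this proviso cannot be dropped. For \emph{semi-linear} relations, that is, Boolean combinations of rational half-spaces, they obtained a dichotomy: the CSP is in P if all relations are essentially convex, and NP-complete otherwise~\cite[Theorem~5.2]{BJO}. Their main open question is whether an essentially convex relation definable in $(\R;*,+)$ can have an NP-hard CSP.

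Jonsson and Thapper~\cite{JT} extended the dichotomy to all semi-linear expansions of $(\R;R_+)$. Beyond semi-linear relations, results are known for particular kinds of constraints. Miltzow and Schmiermann~\cite{MS} showed that addition together with suitable curved constraints gives problems complete for $\ER$, the class defined by the existential theory of the reals. On the convex side, Ramana~\cite{Ramana} placed semidefinite feasibility in $\NPR\cap\coNPR$; see also Naldi and Sinn~\cite{NS}. We know of no earlier dichotomy that covers all semi-algebraic expansions of $\lin$.

In this article we prove one, and we need neither $\le$ nor $\{1\}$. For every finite semi-algebraic expansion $\Gamma$ of $(\R;R_+)$, the problem $\Csp(\Gamma)$ is NP-hard or lies in the class listed below (Theorem~\ref{thm:main}).
\begin{center}
\medskip
\begin{tabular}{ll}
relations of $\Gamma$ & class\\ \hline
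semi-algebraic, with arbitrary real parameters & $\NPR\cap\coNPR$\\
semi-algebraic, with algebraic parameters & $\ER\cap\AR$\\
piecewise linear, with algebraic coefficients & P
\end{tabular}
\medskip
\end{center}
The last line contains the dichotomies of~\cite{BJO} and~\cite{JT}. The two alternatives in the second line exclude each other unless $\NP\subseteq\AR$. Replacing $\ER\cap\AR$ by P would have a price: the problem PosSLP would be in P, or else $\NP\subseteq\AR$ (Remark~\ref{rem:posslp}).

For expansions of $\lin$ we determine the dividing line. The CSP is NP-hard if some primitive positive definable relation has a non-convex closure, and the upper bound holds otherwise (Theorem~\ref{thm:lp}). No rational witnesses are required. Essentially convex languages fall on the easy side, so the question of~\cite{BJO} has a negative answer unless $\NP\subseteq\AR$. Other languages fall on that side too, and some of them do not share their CSP with any essentially convex expansion of $\lin$.

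The main task is to find short proofs of unsatisfiability. For convex constraints, such proofs come from the facial reduction of Borwein and Wolkowicz~\cite{BW}. In our setting a face met during the reduction need not be primitive positive definable. Our hypothesis then says nothing about it, and a relation may meet the face in, say, two isolated points. Many such faces together pose a subset-sum problem with real coefficients. We get past this with two devices. We use only \emph{rational} convex combinations, because primitive positive formulas can express them. And we replace the real equations on the selection variables by small integer equations, using a decomposition due to Frank and Tardos~\cite{FT}.

\section{Preliminaries}

\subsection{Constraint satisfaction problems}

A \emph{language} is a relational structure with domain $\R$ whose relations are semi-algebraic and include $R_+$. Signatures are finite, except for one auxiliary structure in Section~\ref{sec:add}. A language is \emph{algebraic} if its relations are definable in $(\R;*,+)$ without parameters, or equivalently with algebraic parameters. It is \emph{piecewise linear} if its relations are Boolean combinations of half-spaces with real algebraic coefficients.

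A relation is \emph{pp-definable} in $\Gamma$ if it is defined by an existentially quantified conjunction of atomic formulas. Adding such a relation to $\Gamma$ changes the CSP only up to polynomial-time equivalence~\cite[Lemma~2.1]{BJO}. Homogeneous linear equations with rational coefficients are pp-definable from $R_+$, and inhomogeneous ones from $R_+$ and $\{1\}$. All reductions are many-one.

A problem with binary inputs is in $\NPR$ if its positive instances have certificates, consisting of polynomially many real numbers, that a Blum--Shub--Smale machine can check in polynomial time~\cite{BSS}. The machine may use finitely many real constants. If it uses only $0$ and $1$, we obtain $\ER$; see~\cite[Section~1.1]{SCM}. The classes of complements are $\coNPR$ and $\AR$.

\begin{defi}
A language $\Gamma$ is \emph{easy} if $\Csp(\Gamma)$ is in $\NPR\cap\coNPR$, is in $\ER\cap\AR$ in case $\Gamma$ is algebraic, and is in P in case $\Gamma$ is piecewise linear.
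\end{defi}

Membership in $\NPR$, respectively $\ER$, always holds: one guesses a solution. The next lemma is a simple form of the familiar technique of adding constants to a core.

\begin{lem}\label{lem:const}
Let $F$ be minimal among the non-empty unary relations that are pp-definable in $\Gamma$, and let $c\in F$. Then $\Csp((\Gamma,\{c\}))$ is polynomial-time equivalent to $\Csp(\Gamma)$.
\end{lem}
\begin{proof}
Merge all variables that are constrained by $\{c\}$ into one variable $x$. The other constraints pp-define a set $U$ of possible values of $x$. By minimality $U\cap F$ is $\emptyset$ or $F$. So the constraint $x=c$ can be replaced by $F(x)$.
\end{proof}

\subsection{Semi-algebraic relations}

A \emph{flat} is an affine subspace, possibly empty. We write $\bar T$, $\aff T$ and $\conv T$ for the closure, affine hull and convex hull of $T$. The following facts are standard; see~\cite[Chapters~2, 5 and~9]{BCR}.

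\begin{itemize}
\item[(F1)] Every first-order formula over $(\R;*,+)$ is equivalent to a Boolean combination of polynomial inequalities. The coefficients are integers if the formula has no parameters. A semi-algebraic subset of $\R$ is a finite union of points and intervals.
\item[(F2)] A semi-algebraic set $T$ has the same dimension as its closure and its Zariski closure, and $\dim(\bar T\setminus T)<\dim T$ if $T\ne\emptyset$. If $T$ lies in a flat $L$, then $\dim T=\dim L$ exactly when $T$ has non-empty interior in $L$. In particular, $\bar T\setminus T$ is nowhere dense in $L$.
\item[(F3)] The members of a semi-algebraic family have a bounded number of connected components. Each component is semi-algebraic, and any two of its points are joined in it by a continuous path that is $C^1$ except at finitely many points.
\item[(F4)] A variety that contains infinitely many points of a line contains the line.
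\end{itemize}

\begin{lem}\label{lem:slice}
Let $X\subseteq\R^k$ be semi-algebraic and non-empty. There is a rational linear subspace $W$ such that $X\cap W$ is non-empty and lies in finitely many lines through the origin.
\end{lem}
\begin{proof}
If a ratio $x_i/x_j$ takes infinitely many values on $X$, then it takes a rational value $r$ by (F1). Intersecting $X$ with $x_i=rx_j$ leaves a non-empty set with a smaller linear span. Repeat until every ratio takes finitely many values.
\end{proof}

Let $\cq Z$ be the set of convex combinations of points of $Z$ with rational weights. This set is closed under rational convex combinations and is dense in $\conv Z$.

\begin{lem}\label{lem:hull}
Let $Z$ be semi-algebraic, and suppose that some connected component of $Z$ has affine hull $M=\aff Z$. Then $\cq Z$ contains the interior of $\conv Z$ in $M$.
\end{lem}
\begin{proof}
Let $d=\dim M$; we may assume $d\ge1$. The tangent vectors of $C^1$ arcs in the component span the direction space of $M$. Otherwise, by (F3), a linear form that is not constant on $M$ would be constant on the component. Choose arcs $\gamma_1,\dots,\gamma_d$ in $Z$ whose tangent vectors at $0$ are independent. By the inverse function theorem, the points $\frac1d\sum_s\gamma_s(t_s)$ cover a non-empty open subset $U$ of $M$. Thus $U\subseteq\cq Z$.

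Let $z$ be interior to $\conv Z$, and fix $u_0\in U$. For a small rational $\lambda>0$ we have $z=\lambda u_0+(1-\lambda)w_0$ with $w_0\in\conv Z$. If $w\in\cq Z$ is close enough to $w_0$, then $z=\lambda u+(1-\lambda)w$ with $u\in U$.
\end{proof}

\subsection{Local definability}

A set $Z\subseteq\R^k$ is \emph{locally pp-definable} in $\Gamma$ if every finite subset of $Z$ is contained in a pp-definable subset of $Z$.

\begin{lem}\label{lem:local}
The locally pp-definable sets are closed under pp-definitions and under unions of increasing sequences. If $Z$ is locally pp-definable, then so is $\cq Z$. If moreover $Z$ has non-empty interior in $\aff Z$, then $\aff Z$ is locally pp-definable.
\end{lem}
\begin{proof}
Finitely many tuples that satisfy a pp-formula, together with their witnesses, involve only finitely many tuples of each relation. Replace each relation by a pp-definable subset that contains those tuples. This proves closure under pp-definitions, and the claim about unions is immediate. The set $\cq Z$ is the increasing union of the sets $\frac1{t!}(Z+\dots+Z)$ with $t!$ summands. Under the last hypothesis, every finite subset of $\aff Z$ lies in $Z+t(Z-Z)$ for a large integer $t$.
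\end{proof}

\section{Hardness}

We say that $\Gamma$ \emph{has convex closures} if the closure of every relation that is pp-definable in $\Gamma$ is convex. We say that $\Gamma$ \emph{has intervals} if every bounded open interval is locally pp-definable in $\Gamma$. Every expansion of $\lin$ has intervals.

The reductions start from the negation-free versions of \textsc{One-In-Three 3Sat} and \textsc{Not-All-Equal 3Sat}, which are NP-complete~\cite{Schaefer}. The first one adapts~\cite[Lemma~3.4]{BJO}. A thin tube takes the place of the rational segment used there.

\begin{lem}\label{lem:hard}
Suppose that $\Gamma$ has intervals and does not have convex closures. Then $\Gamma$ pp-defines a unary relation that is not essentially convex, and $\Csp(\Gamma)$ is NP-hard.
\end{lem}
\begin{proof}
Let $X$ be pp-definable with non-convex closure. There are $p,q\in X$ and $0<t_0<1$ with $p+t_0(q-p)\notin\bar X$. Given $\varepsilon>0$, choose a rational vector $d$ with $\|d-(q-p)\|_\infty<\varepsilon$, and put
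\[
U=\{t\mid \exists z\in X.\ \|z-td-p\|_\infty<\varepsilon\}.
\]
The inequality confines each coordinate of $z-td$ to an open interval, so $U$ is locally pp-definable. It contains $0$ and $1$, and $t_0\notin\bar U$ if $\varepsilon$ is small.

Let $a=\sup(U\cap(-\infty,t_0))$, $b=\inf(U\cap(t_0,\infty))$ and $\delta=(b-a)/10>0$. The set $U\cap(a-\delta,b+\delta)$ lies in $(a-\delta,a]\cup[b,b+\delta)$. It has a point $a'$ in the first part and a point $b'$ in the second. Choose pp-definable sets $U_0$ and $J$ with
\[
\{a',b'\}\subseteq U_0\subseteq U\cap(a-\delta,b+\delta),\qquad
2a'+b'\in J\subseteq(2a+b-3\delta,\,2a+b+3\delta).
\]
Then $U_0$ is not essentially convex. If $u,v,w\in U_0$ and $u+v+w\in J$, then exactly one of $u,v,w$ is at least $b$. Hence an instance of \textsc{One-In-Three 3Sat} is satisfiable if and only if the constraints $U_0(v)$ for its variables and $J(u+v+w)$ for its clauses are.
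\end{proof}

\begin{lem}\label{lem:intervals}
Suppose that $\Gamma$ pp-defines an infinite bounded unary relation $D$ and a non-empty unary relation $U$ with $0\notin\bar U$. Then $\Gamma$ has intervals or $\Csp(\Gamma)$ is NP-hard.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:hull}, $\cq(D-D)$ is a bounded interval with $0$ as its midpoint and in its interior. Taking rational multiples shows that $(-\varepsilon,\varepsilon)$ is locally pp-definable for every $\varepsilon>0$.

Let $\alpha=\inf\{|u|\mid u\in U\}>0$. Replacing $U$ by $-U$ if necessary, assume $\alpha\in\bar U$. For $0<\delta\le\alpha/10$ the set
\[
U_\delta=(U+(-\delta,\delta))\cap(-\alpha-\delta,\alpha+\delta)
\]
is locally pp-definable and contains $\alpha$. Each of its elements is within $\delta$ of $\alpha$ or of $-\alpha$.

If $-\alpha\in\bar U$, choose a pp-definable $U_0$ with $\{\alpha,-\alpha\}\subseteq U_0\subseteq U_\delta$. The constraints $U_0(v)$ for variables and $U_0(u+v+w)$ for clauses express \textsc{Not-All-Equal 3Sat}.

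Otherwise $U_\delta\subseteq(\alpha-\delta,\alpha+\delta)$ for small $\delta$. Given a finite subset of an open interval $J$, choose $\lambda\in\Q$ and $\rho>0$ such that $(\lambda\alpha-\rho,\lambda\alpha+\rho)$ contains this subset and has its closure in $J$. For small $\delta$, the set $\lambda U_\delta+(-\rho,\rho)$ contains the subset and lies in $J$.
\end{proof}

\section{Regular Languages}

The following two conditions are all that our upper bounds use.

\begin{defi}
A language is \emph{regular} if it has the following properties.
\begin{itemize}
\item[(R1)] Every non-empty pp-definable relation has non-empty interior in its affine hull.
\item[(R2)] If $X_1,\dots,X_m$ are pp-definable subsets of a flat $B$ and $\bigcap_i\conv X_i$ has non-empty interior in $B$, then $\bigcap_iX_i\neq\emptyset$.
\end{itemize}
\end{defi}

\begin{lem}\label{lem:regular}
A language with convex closures is regular.
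\end{lem}
\begin{proof}
For a pp-definable $X$ we have $\conv X\subseteq\bar X$, and $\bar X\setminus X$ is nowhere dense in every flat containing $X$. Both conditions follow.
\end{proof}

\subsection{A relaxation}

Throughout the rest of this section we fix an instance with $n$ variables and $m\ge1$ constraints. We write the constraints as $\pi_i(x)\in S_i$, where $\pi_i\colon\R^n\to\R^{k_i}$ lists the arguments of the $i$-th constraint. For a flat $A\subseteq\R^n$ put
\[
T_i(A)=S_i\cap\pi_i(A),\qquad
Y(A)=\{x\in A\mid \pi_i(x)\in\cq T_i(A)\text{ for all }i\}.
\]
The set $Y(A)$ is monotone in $A$ and contains every solution that lies in $A$. Define
\[
B_0=\R^n,\qquad B_{t+1}=\aff Y(B_t).
\]
This is a strengthening of the affine consistency method of~\cite{JT}. The flats $B_t$ decrease and contain all solutions. For reasons of dimension, $B_{n+2}=B_{n+1}$.

\begin{prop}\label{prop:exact}
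If $\Gamma$ is regular, then every $B_t$ is locally pp-definable, and the instance is satisfiable if and only if $B_{n+1}\neq\emptyset$.
\end{prop}
\begin{proof}
A non-empty locally pp-definable set contains a pp-definable set with the same affine hull. By (R1), it therefore has non-empty interior in that hull. The first claim now follows from Lemma~\ref{lem:local} by induction on $t$.

Suppose that $B=B_{n+1}$ is non-empty. Then $Y(B)$ contains the vertices of a simplex of dimension $\dim B$. Let $X_i=B\cap\pi_i^{-1}(S_i)$. We claim that $Y(B)\subseteq\conv X_i$. Indeed, let $y\in Y(B)$ and $\pi_i(y)=\sum_s\lambda_sz_s$ with $z_s\in T_i(B)$. Lift each $z_s$ to a point $x_s\in B$, and add $y-\sum_s\lambda_sx_s$ to each lift. The resulting points lie in $X_i$, and their combination is $y$.

Thus the simplex lies in the convex hull of a finite subset of $X_i$, and hence in the convex hull of a pp-definable subset of $X_i$. By (R2), $\bigcap_iX_i\ne\emptyset$.
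\end{proof}

\subsection{Certificates of unsatisfiability}

We show that $B_{n+1}=\emptyset$ always yields a short certificate, whether or not $\Gamma$ is regular. We begin with the arithmetic ingredient.

Let $E$ be a flat in a space with $N$ distinguished coordinates $\mu=(\mu_1,\dots,\mu_N)$. A \emph{rounding} of $E$ is a sequence of pairs $(w_t,v_t)\in\R^{N+1}\times\Z^{N+1}$, $1\le t\le s$, such that
\[
\|w_t-v_t\|_1<1\qquad\text{and}\qquad w_t\cdot(1,\mu)=0\text{ on }E_{t-1}.
\]
Here $E_0=E$, and $E_t$ is the subset of $E_{t-1}$ on which $v_t\cdot(1,\mu)=0$. The \emph{result} of the rounding is $E_s$. Part (b) below is the decomposition of Frank and Tardos~\cite{FT}; we include the short proof.

\begin{lem}\label{lem:round}
\begin{itemize}
\item[(a)] The result of a rounding contains every point of $E$ with $\mu\in\{0,1\}^N$.
\item[(b)] There is a rounding with $s\le(N+1)^2$ and $\|v_t\|_\infty\le(2N+2)^{N+1}$ such that the points with rational $\mu$ are dense in its result.
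\end{itemize}
\end{lem}
\begin{proof}
(a) At such a point of $E_{t-1}$, the integer $v_t\cdot(1,\mu)=(v_t-w_t)\cdot(1,\mu)$ has absolute value less than $1$.

(b) We may assume $E\neq\emptyset$. Put $d=N+1$. The projection $P$ of $E$ to the $\mu$-coordinates is defined by at most $N$ equations $w\cdot(1,\mu)=0$, which we process one after the other. Scale $w\ne0$ so that $\|w\|_\infty=1$. By Dirichlet's approximation theorem, there are an integer $1\le q\le(2d)^d$ and a vector $v\in\Z^d$ with $\|qw-v\|_\infty\le1/(2d)$. Note that $\|v\|_\infty\le q$. Append $(qw,v)$ to the sequence, and continue with $qw-v$ in place of $w$. The new equation holds on the new flat. Its support is strictly smaller, since every coordinate in which $w$ equals $0$ or $\pm1$ becomes $0$. After at most $d$ steps we reach the zero vector, so the original $w$ is a linear combination of the appended integer vectors.

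It follows that the rational flat $R$ defined by all the equations $v_t\cdot(1,\mu)=0$ is contained in $P$. Hence the result $E_s=E\cap\{\mu\in R\}$ projects \emph{onto} $R$. A surjective affine map is open, and rational points are dense in $R$.
\end{proof}

A \emph{state} consists of a flat $A\subseteq\R^n$ and, for each constraint $i$, a finite list of non-empty flats $M_{ij}\subseteq\R^{k_i}$. The state is \emph{valid} if every solution $x$ lies in $A$ and satisfies $\pi_i(x)\in\bigcup_jM_{ij}$ for all $i$. The \emph{initial state} for $A$ has the one-element lists $(\pi_i(A))$.

We express the choice of $j$ as in disjunctive programming~\cite{Balas}. Let $\hat M_{ij}$ be the linear span of $\{1\}\times M_{ij}$, and associate with the state the flat
\[
E=\Big\{(x,u)\;\Big|\;x\in A,\ u_{ij}\in\hat M_{ij},\ \sum_ju_{ij}=(1,\pi_i(x))\text{ for all }i\Big\}.
\]
Its distinguished coordinates are the first coordinates $\mu_{ij}$ of the vectors $u_{ij}$. For a non-empty convex set $Z_{ij}$ that is open in $M_{ij}$, the set
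\[
K_{ij}=\{\mu(1,z)\mid\mu>0,\ z\in Z_{ij}\}
\]
is an open convex cone in $\hat M_{ij}$. We write $K=\R^n\times\prod K_{ij}$.

\begin{lem}\label{lem:dense}
Suppose that $Z_{ij}\subseteq\cq T_i(A)$ for all $i,j$. Let $E'\subseteq E$ be a flat in which the points with rational $\mu$ are dense. If $E'$ meets $K$, then the projection of $E'$ to the $x$-coordinates is contained in $\aff Y(A)$.
\end{lem}
\begin{proof}
The set $E'\cap K$ is non-empty and open in $E'$, so its points with rational $\mu$ span $E'$ affinely. At each of them, $\pi_i(x)=\sum_j\mu_{ij}z_{ij}$ is a rational convex combination of points $z_{ij}\in Z_{ij}$. Hence $x\in Y(A)$.
\end{proof}

\begin{prop}\label{prop:cert}
For every language $\Gamma$ there is a polynomial-time Blum--Shub--Smale verifier that accepts no certificate for a satisfiable instance, and accepts some certificate of polynomial length whenever $B_{n+1}=\emptyset$. It needs no real constants if $\Gamma$ is algebraic.
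\end{prop}
\begin{proof}
Let $k$ be the largest arity in $\Gamma$. By (F3), there is an integer $c\ge1$ that bounds the number of connected components of $S\cap M$ for all relations $S$ of $\Gamma$ and all flats $M$. A certificate is a sequence of steps of the following three kinds, applied to the initial state for $\R^n$.

\begin{itemize}
\item \emph{Splitting.} Replace one flat $M_{ij}$ by at most $c$ flats whose union contains $S_i\cap M_{ij}$.
\item \emph{Separation.} Give a rounding of $E$, with result $E'$, and linear forms $\ell_{ij}$ on $\R^{1+k_i}$ such that
\[
\ell_{ij}(1,z)\ge0\ \text{ for all }z\in S_i\cap M_{ij},\qquad
\sum_{i,j}\ell_{ij}(u_{ij})\le0\ \text{ on }E'.
\]
Replace each $M_{ij}$ by $\{z\in M_{ij}\mid\ell_{ij}(1,z)=0\}$, and discard empty flats.
\item \emph{Projection.} Give a rounding of $E$, and let $A'$ be the projection of its result to the $x$-coordinates. If $A'=\emptyset$, the verifier accepts. Otherwise pass to the initial state for $A'$.
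\end{itemize}

\emph{Verification.} Flats are stored as systems of independent linear equations, and the integer vectors of a rounding are given in binary. Only two conditions mention $S_i$: the covering condition in a splitting step, and the first inequality in a separation step. Each is a fixed first-order property of a bounded number of reals. By (F1) it can be tested in constant time, without real constants if $\Gamma$ is algebraic. Everything else is Gaussian elimination. In particular, an affine function is non-positive on a non-empty flat exactly when it is a non-positive constant there.

\emph{Soundness.} Splitting clearly preserves validity. Now let $x$ be a solution, and suppose that the state is valid. Choose $j(i)$ with $\pi_i(x)\in M_{i\,j(i)}$. Put $u_{i\,j(i)}=(1,\pi_i(x))$, and let all other $u_{ij}$ be $0$. By Lemma~\ref{lem:round}(a), the point $(x,u)$ lies in the result of every rounding of $E$. Thus $x\in A'$ in a projection step. In a separation step, the non-negative numbers $\ell_{i\,j(i)}(1,\pi_i(x))$ have a non-positive sum, so they all vanish. Hence all steps preserve validity, and a satisfiable instance is never accepted.

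\emph{Completeness.} Start from the initial state for a flat $A$. We describe a round of steps that ends with a projection to a flat $A'\subseteq\aff Y(A)$. Throughout the round, $M_{ij}\subseteq\pi_i(A)$.

If, for some $i$ and $j$, no connected component of $S_i\cap M_{ij}$ has affine hull $M_{ij}$, split $M_{ij}$ into the affine hulls of the components. If there are no components, this deletes $M_{ij}$.

If no such splitting applies, let $Z_{ij}$ be the interior of $\conv(S_i\cap M_{ij})$ in $M_{ij}$. It is non-empty, and $Z_{ij}\subseteq\cq T_i(A)$ by Lemma~\ref{lem:hull}. Let $E'$ be the result of the rounding from Lemma~\ref{lem:round}(b). If $E'$ is empty or meets $K$, end the round with a projection step. By Lemma~\ref{lem:dense}, $A'\subseteq\aff Y(A)$.

In the remaining case, $E'$ is non-empty and disjoint from $K$, which is an open convex cone in $\R^n\times\prod\hat M_{ij}$. So there is a non-zero linear form $\ell$ on this space with $\ell\ge0$ on $\bar K$ and $\ell\le0$ on $E'$. The first inequality shows that $\ell=\sum\ell_{ij}(u_{ij})$, where $\ell_{ij}\ge0$ on $\bar K_{ij}$. Extend each $\ell_{ij}$ to $\R^{1+k_i}$. Since $\bar K_{ij}$ contains $\{1\}\times(S_i\cap M_{ij})$, these forms give a separation step. Some $\ell_{ij}$ is non-zero on $\hat M_{ij}$, so the corresponding flat shrinks or disappears.

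Each of these splitting and separation steps lowers the integer $\sum_{i,j}(c+1)^{\dim M_{ij}}$, which is at most $m(c+1)^k$ at the start of the round. This bounds both the number of steps and the number of flats. By monotonicity of $Y$, the flat obtained after $t$ rounds lies in $B_t$. If $B_{n+1}=\emptyset$, the verifier therefore accepts within $n+1$ rounds.
\end{proof}

\subsection{Piecewise linear relations}

Let $\Gamma$ be piecewise linear, with coefficients in a fixed real number field $F$. For each relation $S$ fix a finite set $\mathcal H_S$ of hyperplanes over $F$ such that $S$ is a union of \emph{cells}. Here a cell is a non-empty set obtained by prescribing, for each hyperplane, whether a point lies on it or on which side. Linear algebra and linear programming over $F$ take polynomial time on a Turing machine~\cite{AB}, and homogenization reduces strict inequalities to weak ones. In particular $\Csp(\Gamma)$ is in NP, since one can guess a cell for each constraint.

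\begin{prop}\label{prop:pl}
If $\Gamma$ is regular and piecewise linear, then $\Csp(\Gamma)$ is in P.
\end{prop}
\begin{proof}
Call a flat \emph{simple} if it is an intersection of sets $\pi_i^{-1}(H)$ with $H\in\mathcal H_{S_i}$. This includes $\R^n$. A simple flat has a description of polynomial size, which can be recovered from any other description by testing which of these sets contain it. By Proposition~\ref{prop:exact}, it suffices to prove two claims.

\medskip\noindent
\emph{Claim 1. Every non-empty $B_t$ is simple.}
Let $A=B_t$ be simple, and suppose that $Y=Y(A)$ is non-empty. Let $G_i$ be the set of points of $T_i(A)$ that have positive weight in some rational convex combination of points of $T_i(A)$ whose value lies in $\pi_i(Y)$. Then $G_i$ is the union, over the integers $r\ge2$, of the increasing sets
\[
\{g\in T_i(A)\mid\exists x\in Y\ \exists w\in\cq T_i(A).\ \ r\,\pi_i(x)=g+(r-1)w\}.
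\]
So $G_i$ is locally pp-definable, and by (R1) it has non-empty interior in $\aff G_i$.

Let $H_i$ be the intersection of the hyperplanes of $\mathcal H_{S_i}$ that contain $G_i$. We can choose $g_i\in G_i$ on none of the other hyperplanes. Its cell is open in $H_i$ and is contained in $S_i$. The simple flat $B=A\cap\bigcap_i\pi_i^{-1}(H_i)$ contains $Y$, because $\pi_i(Y)\subseteq\conv G_i$.

Averaging $m$ points of $Y$, one for each constraint, gives a point $x\in Y$ such that
\[
\pi_i(x)=\lambda_ig_i+(1-\lambda_i)w_i,\qquad \lambda_i\in\Q\cap(0,1],\quad w_i\in\cq T_i(A),
\]
for all $i$. If $x'\in B$ is close to $x$, then $g_i+\pi_i(x'-x)/\lambda_i$ lies in $H_i\cap\pi_i(A)$ and is close to $g_i$. It therefore belongs to $T_i(A)$, and so $x'\in Y$. Hence $B_{t+1}=B$.

\medskip\noindent
\emph{Claim 2. For a simple flat $A$, the flat $\aff Y(A)$ can be computed in polynomial time.}
Let the $Z_{ij}$ be the non-empty intersections of $\pi_i(A)$ with the cells of $S_i$, and let $M_{ij}=\aff Z_{ij}$. Call a pair $(i,j)$ \emph{used} if a point of $Z_{ij}$ has positive weight in a rational convex combination of points of $T_i(A)$ whose value lies in $\pi_i(Y(A))$. We maintain a set $J$ that contains all used pairs. Initially $J$ consists of all pairs.

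Form $E$ from the pairs in $J$, and let $P$ be its projection to the $\mu$-coordinates. Expanding the equations of $P$ in a $\Q$-basis of $F$ gives a rational flat $R\subseteq P$ with the same rational points as $P$. Put $E'=E\cap\{\mu\in R\}$. As in Lemma~\ref{lem:round}, the points with rational $\mu$ are dense in $E'$.

Let $x\in Y(A)$, and choose a rational convex combination for each $\pi_i(x)$. Collecting its terms according to $j$ gives a point $(x,u)\in E'$. In this point $u_{ij}\in K_{ij}$ if $Z_{ij}$ contributes a term, and $u_{ij}=0$ otherwise.

For each $(i,j)\in J$, test by linear programming whether $E'\cap\bar K$ has a point with $u_{ij}\in K_{ij}$. Used pairs pass this test. If some pair fails, delete it from $J$ and recompute $E'$. If $J$ becomes empty, then $Y(A)=\emptyset$. Otherwise all remaining pairs eventually pass, and the average of the witnesses lies in $E'\cap K$. The projection of $E'$ contains $Y(A)$, so it equals $\aff Y(A)$ by Lemma~\ref{lem:dense}.
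\end{proof}

Propositions~\ref{prop:exact}, \ref{prop:cert} and~\ref{prop:pl} give the result of this section.

\begin{thm}\label{thm:regular}
Every regular language is easy.
\end{thm}

\section{Applications}

\subsection{Expansions of linear programming}

\begin{thm}\label{thm:lp}
Let $\Gamma$ be a finite semi-algebraic expansion of $\lin$, or more generally a language that has intervals. The following are equivalent.
\begin{enumerate}
\item $\Gamma$ has convex closures.
\item Every unary relation that is pp-definable in $\Gamma$ is essentially convex.
\end{enumerate}
If these conditions hold, then $\Gamma$ is easy. Otherwise $\Csp(\Gamma)$ is NP-hard.
\end{thm}
\begin{proof}
By (F1), a semi-algebraic subset of $\R$ with convex closure is essentially convex, so (1) implies (2). The converse and the hardness claim are Lemma~\ref{lem:hard}. Under (1), apply Lemma~\ref{lem:regular} and Theorem~\ref{thm:regular}.
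\end{proof}

For semi-linear languages, condition (2) also appears in~\cite{JT}.

\begin{cor}\label{cor:ess}
Let $S_1,\dots,S_l$ be semi-algebraic, and let $\Gamma=(\lin,S_1,\dots,S_l)$.
\begin{itemize}
\item[(a)] If all $S_i$ are essentially convex, then $\Gamma$ is easy. If in addition $\Gamma$ is algebraic, then $\Csp(\Gamma)$ is not NP-hard unless $\NP\subseteq\AR$, and not $\ER$-hard unless $\ER=\AR$.
\item[(b)] If all $S_i$ are closed, then $\Gamma$ is easy if they are all convex, and $\Csp(\Gamma)$ is NP-hard otherwise.
\end{itemize}
\end{cor}
\begin{proof}
Essential convexity is preserved by finite intersections and by images and preimages under linear maps. It therefore passes to all pp-definable relations, which gives (a). Part (b) follows from (a) and Lemma~\ref{lem:hard}.
\end{proof}

The three remarks below explain the form that Theorem~\ref{thm:lp} takes.

\begin{rem}
The easy side is not confined to the CSPs of essentially convex expansions of $\lin$. Let
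\[
\Gamma=(\lin,\{\sqrt2\},S),\qquad S=\R^2\setminus\{(t,\sqrt2\,t)\mid0<t<1\}.
\]
The constraints other than $S$ define a polyhedron whose affine hull has a rational direction space. Each $S$-constraint removes either the whole polyhedron or a nowhere dense part of it. So $\Gamma$ has convex closures, and $\Csp(\Gamma)$ is in P.

Now consider any expansion of $\lin$ with the same signature and the same satisfiable instances. Its additional unary relation must be $\{\sqrt2\}$. Its additional binary relation then contains $(0,0)$ and $(1,\sqrt2)$, but no point $(t,\sqrt2\,t)$ with $t\in\Q\cap(0,1)$. So this relation is not essentially convex.
\end{rem}

\begin{rem}
Essential convexity can be decided by quantifier elimination, but the dividing line cannot. For $f\in\Z[x_1,\dots,x_d]$ put $S_f=\{(x,y)\mid f(x)\ne0\vee y\in\{0,1\}\}$. If $f$ has a rational zero, then $(\lin,S_f)$ pp-defines $\{0,1\}$, and its CSP is NP-hard. Otherwise $S_f$ contains all rational points. Every solution set is then dense in the rational polyhedron given by the other constraints, so the language has convex closures and its CSP is in P. According to the recent preprints~\cite{OpenAI,BB}, the existence of a rational zero is undecidable. Hence so is condition (1) of Theorem~\ref{thm:lp}.
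\end{rem}

\begin{rem}\label{rem:posslp}
PosSLP asks whether a circuit with gates $+,-,*$ and input $1$ computes a positive integer~\cite{ABKM}. Tarasov and Vyalyi~\cite{TV} reduced it to semidefinite feasibility. Here is a direct reduction to an essentially convex algebraic language. For each gate $\circ$, take the $6$-ary relation
\[
(a'=a^2\wedge b'=b^2)\ \rightarrow\ (c=a\circ b\wedge c'=c^2).
\]
Suppose that a segment with endpoints in this relation has infinitely many points outside it. By (F4) the premise holds on the whole segment, so $a$ and $b$ are constant on it. The two endpoints then coincide, a contradiction. Thus the relation is essentially convex. Starting from the pair $(1,1)$, these constraints evaluate any circuit, and a final inequality tests the output.

Consequently, if every algebraic language had a CSP that is in P or NP-hard, then PosSLP would be in P or $\NP\subseteq\AR$. With arbitrary parameters, real machine constants cannot be avoided: for a non-computable $\alpha$, the convex language $(\lin,(-\infty,\alpha])$ has an undecidable CSP.
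\end{rem}

\subsection{Expansions of addition}\label{sec:add}

We now remove $\le$ and then $\{1\}$. As in~\cite{JT}, the cases are distinguished by the bounded unary relations that can be pp-defined. Each change of language below preserves the CSP up to polynomial-time equivalence. It also preserves being algebraic and being piecewise linear. So it suffices to prove the dichotomy for the new language.

\begin{prop}\label{prop:one}
If a language $\Gamma$ contains $\{1\}$, then $\Gamma$ is easy or $\Csp(\Gamma)$ is NP-hard.
\end{prop}
\begin{proof}
Assume that $\Csp(\Gamma)$ is not NP-hard.

\medskip\noindent
\emph{Step 1: adding constants.}
Every non-empty finite unary pp-definable relation contains a minimal one. By Lemma~\ref{lem:const}, one of its elements can be added as a constant. This element is algebraic if $\Gamma$ is. Treating all pp-formulas in turn, including those that use new constants, we obtain a chain $\Gamma=\Gamma_0,\Gamma_1,\dots$ of languages with equivalent CSPs. Its union $\Gamma^*$ has the property that every non-empty finite unary pp-definable relation meets
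\[
V=\{c\in\R\mid\{c\}\text{ is pp-definable in }\Gamma^*\}.
\]
From now on pp-definability refers to $\Gamma^*$. The set $V$ is a $\Q$-vector space that contains $\Q$. For $X\subseteq\R^k$ write $X_V=X\cap V^k$.

An infinite unary pp-definable relation contains a rational number. Fixing one coordinate at a time, we therefore obtain:
\begin{itemize}
\item[(V1)] Every non-empty pp-definable relation $X$ has $X_V\ne\emptyset$.
\end{itemize}
Applied to fibres, (V1) shows that $X\mapsto X_V$ commutes with coordinate projections and with sums of pp-definable relations. Next:
\begin{itemize}
\item[(V2)] If $X$ is finite and pp-definable, then $|X_V|\le1$.
\end{itemize}
Otherwise some finite unary pp-definable $U$ has $|U_V|\ge2$. Let $a<b$ be the two smallest elements of $U_V$. By (V1), the constraints $U(v)$ for variables and $u+v+w=2a+b$ for clauses express \textsc{One-In-Three 3Sat} in some $\Gamma_j$. This contradicts our assumption.

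Suppose that some infinite unary pp-definable $U$ is bounded above or below. For a rational interior point $r$ of $U$, the set $U\cap(2r-U)$ is infinite and bounded. By Lemma~\ref{lem:intervals} some $\Gamma_j$ has intervals, and Theorem~\ref{thm:lp} finishes the proof. So we may assume:
\begin{itemize}
\item[(V3)] Every infinite unary pp-definable relation has a bounded complement.
\end{itemize}

\medskip\noindent
\emph{Step 2: Zariski closures are flats.}
For a non-empty pp-definable $X\subseteq\R^k$, let $A(X)$ be the Zariski closure of $X_V$. Let $p,q\in X_V$ and $h=(p+q)/2$. The set $\{z\mid h+z\in X,\ h-z\in X\}$ is non-empty and pp-definable. By Lemma~\ref{lem:slice}, it has a non-empty pp-definable subset $Z=-Z$ that lies in finitely many lines through the origin.

If $Z$ is finite, then $Z_V=\{0\}$ by (V1) and (V2), so $h\in X_V$. If $Z$ is infinite, then some coordinate takes infinitely many rational values on $Z$, so $Z_V$ is infinite. Hence $X_V$ contains infinitely many points of a line through $h$. In both cases $h\in A(X)$, using (F4).

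Thus, if a polynomial $f$ vanishes on $X_V$, then $f((p+q)/2)$ vanishes on $X_V\times X_V$, and hence on $A(X)\times A(X)$. So $A(X)$ is closed under midpoints. By (F4) it is a flat, and therefore equals $\aff X_V$.

\medskip\noindent
\emph{Step 3: three properties of $A=A(X)$.}
\begin{itemize}
\item[(a)] $X\cap A$ has non-empty interior in $A$.
\item[(b)] There is a pp-definable $X^+\supseteq A$ with $(X^+)_V\subseteq A$.
\item[(c)] If $X'$ is pp-definable and $A(X')=A$, then $X\cap X'\neq\emptyset$ and $A(X\cap X')=A$.
\end{itemize}
These are immediate if $A$ is a point, so let $\dim A\ge1$. Property (a) follows from (F2). Let $O$ be the interior of $X\cap A$ in $A$. Choose a coordinate projection $\rho\colon\R^k\to\R^I$ that is bijective on $A$. Since $\rho(X)_V=\rho(X_V)$ and $X_V\subseteq A$, we have
\begin{equation}\label{eq:lift}
a\in A,\quad\rho(a)\in\rho(X)_V\quad\Longrightarrow\quad a\in X_V.
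\end{equation}
Call a line $\{a+td\mid t\in\R\}\subseteq A$ \emph{good for $X$} if it meets $O$, $\rho(a)\in V^I$ and $\rho(d)\in\Q^I$. For such a line, the set
\begin{equation}\label{eq:line}
\{t\mid\rho(a+td)\in\rho(X)\}
\end{equation}
is infinite and pp-definable. By (V3) and~\eqref{eq:lift}, $a+td\in X_V$ for all rational $t$ of large absolute value.

Since $O$ is open, every $a\in A$ with $\rho(a)\in V^I$ is the base point of a good line. It therefore lies in $C=\frac12(X+X)$. So $C\cap A$ is dense in $A$, and by (F2) its complement in $A$ is nowhere dense. For every $a\in A$, the sets $C\cap A$ and $2a-(C\cap A)$ then meet. Hence $X^+=\frac12(C+C)$ contains $A$. Also $(X^+)_V$ consists of averages of points of $X_V$. This proves (b).

For (c), let $O'$ be the interior of $X'\cap A$ in $A$. Take distinct points $a\in O$ and $a'\in O'$ with rational images under $\rho$. The line through them is good for both $X$ and $X'$, so it contains infinitely many points of $(X\cap X')_V$. Thus $a\in A(X\cap X')$, and such points $a$ span $A$.

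\medskip\noindent
\emph{Step 4: conclusion.}
Suppose first that some infinite unary pp-definable relation $U$ does not contain $0$. We claim that $X\subseteq A(X)$ for every non-empty pp-definable $X$. Choose $\rho$ as above, with $I=\emptyset$ if $A(X)$ is a point. If $x\in X\setminus A(X)$, then the point $a\in A(X)$ with $\rho(a)=\rho(x)$ differs from $x$ in some coordinate $j$. By (V3) and (b), the pp-definable set
\[
\{(x,a)\in X\times X^+\mid\rho(x)=\rho(a),\ \lambda(x_j-a_j)\in U\}
\]
is non-empty for a large integer $\lambda$. By (V1) it has a point with coordinates in $V$. For that point both $x$ and $a$ lie in $A(X)$, so $x=a$ and $0\in U$, a contradiction. Hence $A(X)=\aff X$. Now (a) gives (R1). In (R2) every $X_i$ has affine hull $B$, so (c) gives (R2). Thus $\Gamma$ is regular, and it is easy by Theorem~\ref{thm:regular}.

Suppose instead that every infinite unary pp-definable relation contains $0$. Apply this to~\eqref{eq:line} for a good line with base point $a\in A(X)_V$. By~\eqref{eq:lift} we obtain $X_V=A(X)_V$, which also holds if $A(X)$ is a point. Replace each non-empty relation $S$ of $\Gamma$ by the flat $A(S)$. By (V1), satisfiable instances remain satisfiable. Conversely, a solution for the flats satisfies the instance in which each $S$ is replaced by $S^+$. That instance has a solution in $V$, and $(S^+)_V\subseteq A(S)_V=S_V$. So the original instance is satisfiable.

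Therefore $\Csp(\Gamma)$ reduces to solving linear equations whose coefficients come from a fixed finite set. If $\Gamma$ is algebraic, these coefficients can be chosen algebraic, because $V$ then consists of algebraic numbers. Gaussian elimination shows that $\Gamma$ is easy.
\end{proof}

\begin{thm}\label{thm:main}
Let $\Gamma$ be an expansion of $(\R;R_+)$ by finitely many semi-algebraic relations.
\begin{enumerate}
\item $\Csp(\Gamma)$ is NP-hard or in $\NPR\cap\coNPR$.
\item If $\Gamma$ is algebraic, then $\Csp(\Gamma)$ is NP-hard or in $\ER\cap\AR$.
\item If $\Gamma$ is piecewise linear, then $\Csp(\Gamma)$ is NP-complete or in P.
\end{enumerate}
\end{thm}
\begin{proof}
Membership in NP for piecewise linear languages was noted before Proposition~\ref{prop:pl}. It remains to show that $\Gamma$ is easy or has an NP-hard CSP.

Suppose that some $c\neq0$ lies in a minimal non-empty unary pp-definable relation, where $c$ is algebraic if $\Gamma$ is. Then we can add $\{c\}$ by Lemma~\ref{lem:const}, multiply all relations by $1/c$, and apply Proposition~\ref{prop:one}. We call this the \emph{constant case}.

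Let $\Gamma^\infty$ arise by replacing each relation $S$ by
\[
\{z\mid tz\in S\text{ for all sufficiently large }t\}.
\]
Define $\Gamma^0$ in the same way with sufficiently small $t>0$. Both languages contain $R_+$ and are invariant under positive scaling. They are algebraic or piecewise linear if $\Gamma$ is. An instance that is satisfiable in either of them is satisfiable in $\Gamma$.

\medskip\noindent
\emph{Case 1: one of $\Gamma^\infty,\Gamma^0$ has the same satisfiable instances as $\Gamma$.}
We may then assume that $\Gamma$ is invariant under positive scaling. If every non-empty relation contains the origin, the CSP is trivial. Otherwise apply Lemma~\ref{lem:slice} to a non-empty relation that misses the origin. Then take the image under a rational linear form that vanishes identically on none of the resulting lines. This gives a non-empty unary pp-definable relation without $0$. Only finitely many subsets of $\R$ are invariant under positive scaling, so this relation contains a minimal one. The latter contains $1$ or $-1$, and we are in the constant case.

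\medskip\noindent
\emph{Case 2: neither of them has.}
Let $X$ be the solution set of an instance that is satisfiable in $\Gamma$ but not in $\Gamma^\infty$. Then $0\notin X$, and by (F1) every ray from the origin meets $X$ in a bounded set. Lemma~\ref{lem:slice} and a rational linear form as in Case~1 give a non-empty bounded unary pp-definable relation $D$ with $0\notin D$. In the same way, $\Gamma^0$ yields a non-empty unary relation $U$ that is pp-definable in $\Gamma$ and has $0\notin\bar U$. If $D$ is finite, we are in the constant case. If $D$ is infinite, Lemma~\ref{lem:intervals} and Theorem~\ref{thm:lp} apply.
\end{proof}

\section{Open Problems}

Our answer to the question of~\cite{BJO} rests on the assumption $\NP\not\subseteq\AR$, which implies $\NP\neq\mathrm{coNP}$. By Remark~\ref{rem:posslp}, any negative answer must in particular exclude NP-hardness of PosSLP. This is not a formality: under a conjecture on arithmetic circuits, B\"urgisser and Jindal~\cite{BJ} showed that PosSLP is NP-hard under randomized Turing reductions.

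The natural strengthening of Theorem~\ref{thm:main}(2) would replace $\ER\cap\AR$ by $\mathrm P^{\mathrm{PosSLP}}$. We have not proved this. It would show that some essentially convex algebraic language is NP-hard under Turing reductions if and only if PosSLP is. By Proposition~\ref{prop:exact} and the proof of Theorem~\ref{thm:main}, it would suffice to decide within that class whether $B_{n+1}$ is empty.

It is also open how the hard side divides further. It contains NP-complete problems by Theorem~\ref{thm:main}(3), and $\ER$-complete ones such as the CSP for $(\lin,\{(x,y)\mid y=x^2\})$. Which semi-algebraic expansions of addition, of arbitrary arity, have an $\ER$-complete CSP?

\end{document}
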